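\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\Rem}{\mathcal{R}}

\title[Dissipative relativistic fluid flow by elementary estimates]
{Dissipative relativistic fluid flow:\\ An elementary proof of global existence and decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chaddha and Reintjes regularized the relativistic Euler equations by the wave
operator on the four-velocity. They proved that, in one space dimension, small
$H^s\cap L^1$ perturbations of a rest state exist for all time and decay like
$t^{-1/4}$. We give a short proof of this theorem under the same hypotheses. An
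explicit substitution turns the equations into a constant coefficient wave system
and one transport equation. A sum of four squares with one cross term then serves
as the energy, and a Nash type inequality yields the decay. No spectral analysis,
Fourier transform, Duhamel formula or state-dependent symmetrizer is needed. We
also give short proofs of their theorems on well-posedness and causality and on
shock profiles.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Artificial viscosity is the standard device for smoothing shock waves and for
selecting the admissible ones. In Relativity the usual choice, a spatial
Laplacian, singles out a frame and lets signals travel arbitrarily fast. Chaddha
and Reintjes \cite{CR} therefore proposed the \emph{dissipative relativistic Euler
equations}
\begin{equation}\label{model}
\partial_\nu T^{\mu\nu}=\eps\,\Box u^\mu,\qquad
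T^{\mu\nu}=(\rho+p)u^\mu u^\nu+p\,\eta^{\mu\nu},\qquad u^\mu u_\mu=-1.
\end{equation}
Here $\rho$ is the energy density, $p=p(\rho)$ the pressure, $\eta$ the Minkowski
metric, $\Box=-\partial_t^2+\Delta$, and $\eps>0$ is constant. Both sides of the
first equation are vectors, so \eqref{model} is Lorentz invariant.

Three theorems on \eqref{model} in one space dimension are proved in \cite{CR}:
shock profiles exist exactly for Lax shocks, the Cauchy problem is well-posed and
causal, and small solutions are global and decay. The third has by far the longest
proof and is our main concern. The proof in \cite[Sec.~6]{CR}, the only one we
know of, studies the symbol of the linearized system in three frequency regimes,
bounds its spectral projectors, and treats low frequencies by Duhamel's formula.
For high frequencies it constructs a state-dependent symmetrizer and a compensating
matrix, and estimates commutators with a frequency cut-off. This is in the tradition
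of Shizuta and Kawashima \cite{SK} and of the decay theory for balance laws with a
convex entropy \cite{BHN}. The recent paper \cite{LP} treats a different question,
the Riemann problem for a self-similar variant of \eqref{model}.

Our proof rests on three observations.
\begin{itemize}
\item[(I)] The pressure gradient can be absorbed exactly into $u_t$ and $u_x$. The
only quasilinear term left is the transport term for the density
(Lemma~\ref{L:normal}). Well-posedness and causality follow quickly.
\item[(II)] In these variables a quadratic form with constant coefficients controls
the $H^s$ norm and dissipates all derivatives. The error is the sixth power of the
norm, which is just small enough for the rate $t^{-1/4}$, so no entropy is needed
(Lemma~\ref{L:energy}).
\item[(III)] For the undifferentiated solution it suffices to know that the
linearized flow is \emph{bounded} in $L^2$. Applied to spatial averages of the
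solution, this gives an inequality of Nash type (Lemma~\ref{L:nash}).
\end{itemize}

The tools are classical. The linearization of \eqref{model} is equivalent to a
Moore--Gibson--Thompson equation, and our quadratic forms are versions of the
energies known for that equation \cite{KLM,PS}. The cross term is the device of
Matsumura and Nishida \cite{MN}, see also \cite{SK}. Step (III) is Nash's argument
\cite{Nash} with the time-dependent scale of Schonbek's Fourier splitting
\cite{Sch}, carried out in physical space. A different Fourier-free approach to
partially dissipative systems, with weighted rather than $L^1$ data, is developed
in \cite{CSZ}. From \cite{CR} we keep the bootstrap norm and the use of the
conserved densities. What we add is the substitution in (I) and the way these tools
are combined. No result of \cite{CR} is used. Apart from standard calculus in
Sobolev spaces, we quote only Kato's local existence theorem, as does \cite{CR}.

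For completeness we also prove the theorem on shock profiles. There we parametrize
the profile by its density, as Freist\"uhler and Temple \cite[Sec.~2]{FT} do for
the same profile equation, following Gilbarg \cite{Gil}. We claim no new idea for
this part, and the other sections do not depend on it.

\section{Statement of Results}

Throughout, the flow depends on $(t,x)\in\R^2$ and has one velocity component. Put
\[
u=u^1,\qquad \gamma=u^0=\sqrt{1+u^2},\qquad v=u/\gamma,\qquad h=\rho+p .
\]
Then $T^{00}=\rho+hu^2$, $T^{01}=hu\gamma$, $T^{11}=p+hu^2$, and \eqref{model} reads
\begin{align}
(T^{00}+\eps\gamma_t)_t+(T^{01}-\eps\gamma_x)_x&=0,\label{en}\\
(T^{01}+\eps u_t)_t+(T^{11}-\eps u_x)_x&=0.\label{mom}
\end{align}
Contract \eqref{model} with $-u_\mu$ and use
$-u_\mu\Box u^\mu=\partial_\nu u_\mu\,\partial^\nu u^\mu$. This gives
\begin{equation}\label{tr}
\gamma(\rho_t+v\rho_x)+h(u_x+vu_t)=\eps\gamma^{-2}(u_x^2-u_t^2).
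\end{equation}
Equation \eqref{tr} is $\gamma$ times \eqref{en} minus $u$ times \eqref{mom}, so
\eqref{model} is equivalent to the pair \eqref{mom}, \eqref{tr}. The three theorems
below are Theorems 2.2, 2.3 and 2.4 of \cite{CR}.

\subsection{Shock profiles and entropy production}
Let $\sigma=\sqrt{p'(\rho)}$, and let $\lambda_1=\frac{v-\sigma}{1-v\sigma}$ and
$\lambda_2=\frac{v+\sigma}{1+v\sigma}$ be the inviscid characteristic speeds. A
\emph{shock} of speed $c\in\R$ is a pair of distinct states $L=(\rho_L,u_L)$ and
$R=(\rho_R,u_R)$ of positive density with $[T^{\mu1}]=c\,[T^{\mu0}]$, $\mu=0,1$.
Brackets denote the value at $L$ minus the value at $R$. It is a \emph{Lax shock} if
\begin{align}
&\lambda_1(R)<c<\lambda_1(L)\quad\text{and}\quad c<\lambda_2(R),\label{lax1}\\
\text{or}\qquad
&\lambda_2(R)<c<\lambda_2(L)\quad\text{and}\quad \lambda_1(L)<c.\label{lax2}
\end{align}
A \emph{profile} is a solution $(\rho,u)(\zeta)$ of \eqref{model},
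$\zeta=(x-ct)/\eps$, which tends to $L$ as $\zeta\to-\infty$ and to $R$ as
$\zeta\to+\infty$.

\begin{Thm}\label{T:shock}
Assume $p>0$, $0<p'<1$ and $p''\ge0$ for $\rho>0$.

\noindent\textbf{(I)} A shock has a profile if and only if it is a Lax shock.

\noindent\textbf{(II)} The profile is unique up to translation in $\zeta$. Fix one,
and let $k\in\R$. As $\eps\to0$, the waves $(\rho,u)\big((x-ct-k)/\eps\big)$
converge in $L^2(\R)$ to the shock with jump at $x=x_0+ct$ if and only if $k=x_0$.
The convergence is uniform in $t$.

\noindent\textbf{(III)} Assume the first law of thermodynamics,
$u^\nu\partial_\nu\rho=\frac hn u^\nu\partial_\nu n+n\Theta\,u^\nu\partial_\nu S$,
with temperature $\Theta>0$, particle density $n>0$ and $\partial_\nu(nu^\nu)=0$.
Consider any solution that depends on $x-ct$ only, at a point where $u_x\neq0$. The
entropy production $u^\nu\partial_\nu S$ is positive if and only if $|c|<1$, and it
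vanishes if and only if $|c|=1$.
\end{Thm}

\subsection{Local well-posedness and causality}
Fix an integer $s\ge2$, an open interval $I$, a density $\bar\rho\in I$, and
$p\in C^{s+2}(I)$. Set
\[
\varrho=\rho-\bar\rho,\qquad W=(\varrho,u_t,u_x,u).
\]
The norm $\|W\|_{H^s}$ is equivalent to
$\|\varrho\|_{H^s}+\|u_t\|_{H^s}+\|u\|_{H^{s+1}}$. We prescribe
$(\rho,u,u_t)=(\rho_0,u_0,a_0)$ at $t=0$, where $\rho_0$ takes values in $I$, and
write $W_0=(\rho_0-\bar\rho,a_0,\partial_xu_0,u_0)$. \emph{Solutions} on $[0,T]$
have density in $I$ and belong to the class
\begin{equation}\label{class}
\begin{aligned}
\varrho&\in C([0,T];H^s)\cap C^1([0,T];H^{s-1}),\\
u&\in C([0,T];H^{s+1})\cap C^1([0,T];H^{s})\cap C^2([0,T];H^{s-1}).
\end{aligned}
\end{equation}

\begin{Thm}\label{T:local}
\textbf{(i)} If $W_0\in H^s$, then \eqref{model} has a unique solution on some
interval $[0,T]$, and one $T>0$ serves for all data near $W_0$ in $H^s$. If
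$\inf\rho_0>0$, then $\inf\rho(t,\cdot)>0$ for small $t$.

\noindent\textbf{(ii)} Suppose the solution exists on $[0,T_0]$ and $W_0^n\to W_0$
in $H^s$. For large $n$ the solutions $W^n$ exist on $[0,T_0]$, and $W^n\to W$ in
$C([0,T_0];H^s)$.

\noindent\textbf{(iii)} Two solutions on $[0,t_0]$ whose data agree for
$|x-x_0|\le t_0$ agree in the backward light cone $|x-x_0|\le t_0-t$.
\end{Thm}

\subsection{Global existence and decay}
Our main subject is the following theorem.

\begin{Thm}\label{T:global}
Assume in addition that $I\subset(0,\infty)$, that $\rho+p(\rho)>0$ on $I$, and
that $0<p'(\bar\rho)<1$. There are $\delta_0,C>0$ with the following property. If
\[
\delta:=\|W_0\|_{L^1}+\|W_0\|_{H^s}\le\delta_0,
\]
then the solution of Theorem~\ref{T:local} extends uniquely to all $t\ge0$, it
satisfies $\rho\ge\bar\rho/2$, and
\begin{equation}\label{decay}
\|\rho(t)-\bar\rho\|_{H^s}+\|u_t(t)\|_{H^s}+\|u(t)\|_{H^{s+1}}
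\le C\delta\,(1+t)^{-1/4}.
\end{equation}
The constants depend only on $s$, $\eps$, $\bar\rho$ and the restriction of $p$ to
a neighborhood of $\bar\rho$.
\end{Thm}

Theorems \ref{T:shock}, \ref{T:local} and \ref{T:global} are proved in Sections
\ref{S:shock}, \ref{S:local} and \ref{S:global}, respectively.

\section{Shock Profiles and Entropy Production}\label{S:shock}

We first check that every shock has a rest frame.

\begin{Lemma}\label{L:sub}
Under the assumptions of Theorem~\ref{T:shock}, every shock has $|c|<1$.
\end{Lemma}

\begin{proof}
Let $d=[T^{00}]$. Then $[T^{01}]=cd$ and $[T^{11}]=c^2d$, so
\[
[h(\gamma\pm u)^2]=[T^{00}\pm2T^{01}+T^{11}]=(1\pm c)^2d,\qquad
[\rho-p]=[T^{00}-T^{11}]=(1-c^2)d .
\]
The two positive numbers $h(\gamma\pm u)^2$ determine the state, and their product
is $h^2$. Hence $d\ne0$, and $[h]$ is nonzero with the sign of $d$. Both $h$ and
$\rho-p$ increase strictly with $\rho$, so $1-c^2>0$.
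\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:shock}]
\textbf{(I)} A boost acts on $c,\lambda_1,\lambda_2$ by one increasing map of
$(-1,1)$, and the reflection $x\mapsto-x$ exchanges \eqref{lax1} and \eqref{lax2}.
So we may assume that $c=0$, and that the common values $j$ of $T^{01}$ and $P>0$
of $T^{11}$ at $L$ and $R$ satisfy $j\ge0$. In fact $j>0$, since $j=0$ would give
$u_L=u_R=0$ and $p(\rho_L)=p(\rho_R)$.

Integrating \eqref{en} and \eqref{mom} once, a profile solves
\[
\dot\gamma=T^{01}-j,\qquad \dot u=T^{11}-P .
\]
The constants are forced, because $\dot\gamma$ and $\dot u$ have limits at
$\pm\infty$ and these must vanish. Since $\dot\gamma=v\dot u$ and
$T^{01}=v(T^{11}+\rho)$, the first equation may be replaced by $v=j/(\rho+P)$. The
end states obey this relation too, so $\rho_L\neq\rho_R$. It gives
$T^{11}-P=\gamma^2(p-P+jv)$. As $\dot u=\gamma^3\dot v$, the second equation becomes
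\begin{equation}\label{ode}
\dot\rho=-\frac{(\rho+P)^2}{j\gamma}\,\Psi(\rho),\qquad
\Psi(\rho)=p(\rho)-P+\frac{j^2}{\rho+P},
\end{equation}
on the interval $\rho>\max(0,j-P)$.

The function $\Psi$ is strictly convex and vanishes at $\rho_L$ and $\rho_R$. These
zeros are therefore simple, and $\Psi<0$ between them. So \eqref{ode} has an orbit
from $\rho_L$ to $\rho_R$ if and only if $\rho_L<\rho_R$, that is, if and only if
$\Psi'(\rho_L)<0<\Psi'(\rho_R)$. Since $\Psi'=\sigma^2-v^2$ and $v>0$, this says
$\lambda_1(R)<0<\lambda_1(L)$. Finally, $\lambda_2>0$ at both states, so this
condition is \eqref{lax1}, and \eqref{lax2} cannot hold.

\textbf{(II)} The orbit of the scalar equation \eqref{ode} is unique up to
translation. It approaches its end points exponentially, because the zeros are
simple. Hence, in any frame, the profile differs from the step function with jump
at $\zeta=0$ by some $Z\in L^2$. For every $t$, the wave centered at $k$ has $L^2$
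distance $\sqrt\eps\,\|Z\|_{L^2}$ from the shock with jump at $k+ct$. That shock
has distance $|k-x_0|^{1/2}|L-R|$ from the one with jump at $x_0+ct$. The claim
follows.

\textbf{(III)} The left side of \eqref{tr} is
$u^\nu\partial_\nu\rho+h\,\partial_\nu u^\nu$. By the first law and particle
conservation it equals $n\Theta\,u^\nu\partial_\nu S$. The right side is
$\eps\gamma^{-2}(1-c^2)u_x^2$.
\end{proof}

\section{Well-posedness and Causality}\label{S:local}

From now on $\eps=1$. This is achieved by dividing $t$ and $x$ by $\eps$, which
preserves light cones and changes all norms, and the weight $1+t$, by bounded
factors.

Let $\bar p=p(\bar\rho)$. The key step is the splitting
\begin{equation}\label{split}
T^{01}=\psi+v\phi,\qquad T^{11}-\bar p=v\psi+\phi,
\end{equation}
where $\phi=(p-\bar p)\gamma^2$ and $\psi=(\rho+\bar p)u\gamma$. Write the
components of $W$ as $(\varrho,a,b,u)$, and define
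\[
U=(\varrho,w,y,u),\qquad w=a+v\phi,\qquad y=b-\phi .
\]
The map $W\mapsto U$ is a $C^{s+2}$ diffeomorphism of $O=(I-\bar\rho)\times\R^3$
which fixes the origin. For a function $\chi(\rho,u)$ put
\[
f(W)=-h\gamma^{-1}(b+va)+\gamma^{-3}(b^2-a^2),\qquad
\Lambda_\chi(W)=\chi_\rho f+\chi_u\,a+(v\chi)_u\,b .
\]

\begin{Lemma}\label{L:normal}
For data with $b=u_x$, and in the class $U\in C([0,T];H^s)\cap C^1([0,T];H^{s-1})$,
equation \eqref{model} is equivalent to
\begin{equation}\label{normal}
\varrho_t+v\varrho_x=f,\qquad w_t-y_x=-\Lambda_\psi,\qquad
y_t-w_x=-\Lambda_\phi,\qquad u_t=a .
\end{equation}
\end{Lemma}

\begin{proof}
If the first and last equations of \eqref{normal} hold, the chain rule gives
\begin{equation}\label{chain}
\chi_t+(v\chi)_x=\Lambda_\chi+(v\chi)_u\,(u_x-b).
\end{equation}
Let $(\rho,u)$ solve \eqref{model}, and set $a=u_t$, $b=u_x$. The first equation of
\eqref{normal} is \eqref{tr}. By \eqref{split}, equation \eqref{mom} reads
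$w_t-y_x=-\psi_t-(v\psi)_x$. The identity $b_t=a_x$ reads
$y_t-w_x=-\phi_t-(v\phi)_x$. Now \eqref{chain} gives \eqref{normal}.

Conversely, let $U$ solve \eqref{normal}. It is a $C^1$ function, and by
\eqref{chain}
\[
(b-u_x)_t=b_t-a_x=y_t-w_x+\phi_t+(v\phi)_x=-(v\phi)_u\,(b-u_x).
\]
So $b=u_x$ persists. Then \eqref{class} holds, and the steps above can be reversed.
\end{proof}

System \eqref{normal} has the form $U_t+A(U)U_x=F(U)$. The matrix $A$ is symmetric
with eigenvalues $v,1,-1,0$, both $A$ and $F$ are in $C^{s+1}(O)$, and $F(0)=0$.
For such a system Kato's theorem \cite[Thms.~II and III]{Kato} states the
following.

\smallskip
\emph{Every $U_0\in H^s$ with values in $O$ determines a unique $O$-valued solution
in $C([0,T];H^s)\cap C^1([0,T];H^{s-1})$, where $T>0$ can be taken constant on an
$H^s$ neighborhood of $U_0$. If this solution exists on $[0,T_0]$ and $U_0^n\to U_0$
in $H^s$, then for large $n$ the solutions $U^n$ exist on $[0,T_0]$ and converge to
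$U$ in $C([0,T_0];H^s)$.}
\smallskip

\noindent
Kato's boundedness and Lipschitz hypotheses follow from the standard composition
estimate: for $g\in C^{s+1}(O)$ and $0\le k\le s$, the map $U\mapsto g(U)-g(0)$ is
Lipschitz in the $H^k$ norm on every bounded subset of $H^s$ with values in a
compact subset of $O$.

\begin{proof}[Proof of Theorem~\ref{T:local}]
By the composition estimate, $W\mapsto U$ and its inverse are continuous in $H^s$.
So (i) and (ii) follow from Lemma~\ref{L:normal} and Kato's theorem. The density
stays positive for a short time because $\varrho\in C([0,T];L^\infty)$.

For (iii), let $Z=U-\tilde U$ be the difference of two solutions. Both have bounded
first derivatives, so $|Z_t+A(U)Z_x|\le C|Z|$ and
\[
(|Z|^2)_t+(Z\cdot A(U)Z)_x\le C|Z|^2,\qquad |Z\cdot A(U)Z|\le|Z|^2 .
\]
Thus $e(t)=\int_{|x-x_0|\le t_0-t}|Z|^2\,dx$ satisfies $e'\le Ce$. Since $e(0)=0$,
it vanishes identically.
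\end{proof}

\section{Dissipativity and Global Existence}\label{S:global}

In this section $\ka=\bar\rho+\bar p>0$ and $\sigma^2=p'(\bar\rho)\in(0,1)$ are
constants. We write $\langle\cdot,\cdot\rangle_k$ for the sum of the $L^2$ products
of the $x$-derivatives of order at most $k$, and $\|\cdot\|_k$ for the associated
norm. All constants depend only on $s$, $\bar\rho$ and $p$ near $\bar\rho$. For a
solution on $[0,T]$ let
\[
X(T)=\sup_{0\le t\le T}(1+t)^{1/4}\|W(t)\|_s .
\]

\begin{Prop}\label{P:boot}
There are $\eta_0\in(0,1]$ and $K\ge1$, independent of $T$, such that
$X(T)\le\eta_0$ implies $X(T)\le K\big(\delta+X(T)^2\big)$.
\end{Prop}

\begin{proof}[Proof of Theorem~\ref{T:global}]
Theorem~\ref{T:local}(i), applied at $W_0=0$, gives $\eta_1,T_1>0$ such that all
data with $\|W_0\|_s\le\eta_1$ have a solution on $[0,T_1]$. Choose $\delta_0$ with
$3K\delta_0\le\min(\eta_0,\eta_1)$ and $9K^2\delta_0\le1$. We may assume
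$\delta>0$. By Proposition~\ref{P:boot}, $X(T)\le3K\delta$ implies
$X(T)\le2K\delta$. Since $X$ is continuous and $X(0)\le\delta$, we have
$X(T)\le2K\delta$ for as long as the solution exists. In particular
$\|W(t)\|_s\le\eta_1$, so the solution can always be continued for a further time
$T_1$. Hence it is global and \eqref{decay} holds. Sobolev's inequality gives
$\rho\ge\bar\rho/2$ once $\delta_0$ is small.
\end{proof}

It remains to prove Proposition~\ref{P:boot}. We assume from now on that
$\|W(t)\|_s\le\eta_0$ on $[0,T]$, with $\eta_0$ small, and we set
\[
G=\|u_t\|_s^2+\|u_x\|_s^2,\qquad D=G+\|\varrho_x\|_{s-1}^2 .
\]
Note that $\|W_x\|_{s-1}^2\le2D$ and $D\le\|W\|_s^2$.

\subsection{The energy estimate}

\begin{Lemma}\label{L:energy}
There are $c_0>0$ and a function $E\in C^1([0,T])$ such that
\[
C^{-1}\|W\|_s^2\le E\le C\|W\|_s^2,\qquad E'+c_0D\le C\|W\|_s^6 .
\]
\end{Lemma}

\begin{proof}
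\emph{Step 1: The nonlinear terms.} Put
\[
\omega=\|W\|_s^{1/2}D^{1/4},\qquad
\Rem=\omega\,\|W\|_s\,D^{1/2}=\|W\|_s^{3/2}D^{3/4},
\]
so that $D^{1/2}\le\omega\le\eta_0$. Let $g\in C^s$ with $g(0)=0$. From
$\|W\|_{L^\infty}^2\le2\|W\|_0\|W_x\|_0$ and the chain rule we get
$\|g(W)\|_{L^\infty}+\|\partial_xg(W)\|_{s-1}\le C\omega$. Leibniz' rule then gives
\begin{equation}\label{prod}
\|g(W)\,\chi\|_k\le C\omega\|\chi\|_k\qquad(\chi\in H^k,\ k\le s).
\end{equation}

Each of $f,\Lambda_\psi,\Lambda_\phi$ is a combination of $u_t$ and $u_x$ whose
coefficients are $C^{s+1}$ functions of $W$. At $W=0$ we have $\psi_u=\ka$ and
$\phi_\rho=\sigma^2$, while $\psi_\rho$, $\phi_u$, $(v\psi)_u$ and $(v\phi)_u$
vanish. So the linear parts of $f,\Lambda_\psi,\Lambda_\phi$ are $-\ka u_x$,
$\ka u_t$ and $-\ka\sigma^2u_x$. Define
\[
\alpha=\tfrac12\ka(1+\sigma^2),\qquad \beta=\tfrac12\ka(1-\sigma^2)>0,\qquad
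\tilde w=w+\alpha u .
\]
Since $\ka-\alpha=\alpha-\ka\sigma^2=\beta$, system \eqref{normal} gives
\begin{equation}\label{sys}
\begin{aligned}
\varrho_t+v\varrho_x&=-\ka u_x+N_1,\\
\tilde w_t-y_x&=-\beta u_t+N_2,\\
y_t-\tilde w_x&=-\beta u_x+N_3,
\end{aligned}
\end{equation}
where $\|N_i\|_s\le C\omega D^{1/2}$ for $i=1,2,3$, by \eqref{prod}. The definitions
of $\tilde w$ and $y$ read
\begin{equation}\label{alg}
\tilde w-\alpha u=u_t+N_4,\qquad y+\sigma^2\varrho=u_x+N_5 .
\end{equation}
Here $N_4=v\phi$ and $N_5=\sigma^2\varrho-\phi$ vanish to second order at $W=0$. So
\eqref{prod} gives $\|N_i\|_s\le C\omega\|W\|_s$ and
$\|\partial_xN_i\|_{s-1}\le C\omega D^{1/2}$ for $i=4,5$.

\smallskip
\emph{Step 2: Dissipation of $u_t$ and $u_x$.} Let
\[
E_0=\tfrac12\Big(\|\tilde w\|_s^2+\|y\|_s^2+\alpha\beta\|u\|_s^2
+\tfrac{\beta\sigma^2}{\ka}\|\varrho\|_s^2\Big).
\]
By \eqref{alg}, $E_0$ is comparable to $\|W\|_s^2$ when $\eta_0$ is small. We
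differentiate $E_0$ and use \eqref{sys}. The terms with $y_x$ and $\tilde w_x$
cancel, and $N_1,N_2,N_3$ contribute $O(\Rem)$. The transport term contributes a
constant multiple of
\[
\sum_{j=0}^s\int\Big(\tfrac12v_x(\partial_x^j\varrho)^2
-\partial_x^j\varrho\;[\partial_x^j,v]\varrho_x\Big)dx .
\]
Since $\|v_x\|_{s-1}\le CD^{1/2}$, the term $j=0$ is bounded by
$\|v_x\|_0\|\varrho\|_{L^\infty}\|\varrho\|_0\le C\Rem$. By Leibniz' rule the others
are bounded by $C\|v_x\|_{s-1}\|\varrho_x\|_{s-1}^2\le CD^{3/2}\le C\Rem$. Using
\eqref{alg}, we obtain
\begin{equation}\label{E0}
E_0'=-\beta\langle\tilde w-\alpha u,u_t\rangle_s
-\beta\langle y+\sigma^2\varrho,u_x\rangle_s+O(\Rem)=-\beta G+O(\Rem).
\end{equation}
As usual, the computation at order $s$ is justified by mollifying in $x$. The
commutator of the mollifier with $v\partial_x$ tends to zero strongly on $L^2$ by
Friedrichs' lemma, since $v$ is Lipschitz. All terms in the resulting identity are
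continuous in $t$.

\smallskip
\emph{Step 3: Dissipation of $\varrho_x$.} By \eqref{sys} and \eqref{alg},
\begin{gather*}
\tilde w_t+\sigma^2\varrho_x=u_{xx}-\beta u_t+N_2+\partial_xN_5,\\
\tilde w_x=u_{tx}+\alpha u_x+\partial_xN_4,\qquad
\varrho_t=-\ka u_x-v\varrho_x+N_1 .
\end{gather*}
Each right side has $H^{s-1}$ norm at most $C(G^{1/2}+\omega D^{1/2})$, and
$\omega^2D\le\Rem$. Hence
\begin{equation}\label{cross}
\begin{aligned}
\frac{d}{dt}\langle\tilde w,\varrho_x\rangle_{s-1}
&=\langle\tilde w_t,\varrho_x\rangle_{s-1}-\langle\tilde w_x,\varrho_t\rangle_{s-1}\\
&\le-\tfrac12\sigma^2\|\varrho_x\|_{s-1}^2+CG+C\Rem .
\end{aligned}
\end{equation}
Let $E=E_0+\vartheta\langle\tilde w,\varrho_x\rangle_{s-1}$ with a small fixed
$\vartheta>0$. Then $E$ is comparable to $\|W\|_s^2$, and \eqref{E0} and
\eqref{cross} give $E'+2c_0D\le C\Rem$ for some $c_0>0$. By Young's inequality,
\[
C\Rem=C\|W\|_s^{3/2}D^{3/4}\le c_0D+C'\|W\|_s^6 . \qedhere
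\]
\end{proof}

\subsection{A Nash type inequality}
The dissipation $D$ does not control $\|W\|_0$. The next lemma makes up for this.
It is the only place where we use that $W_0\in L^1$.

\begin{Lemma}\label{L:nash}
For all $\ell\ge1$ and $t\in[0,T]$,
\[
\|W(t)\|_s^2\le C\ell^2D(t)
+\frac C\ell\Big(\delta+\frac1\ell\int_0^t\|W\|_0^2\,dt'\Big)^2 .
\]
\end{Lemma}

\begin{proof}
Let $Y=(r,m,z)$, where
\[
r=T^{00}-\bar\rho+vu_t-u_x,\qquad m=T^{01}+u_t,\qquad z=u_x .
\]
This is a $C^{s+2}$ function of $W$ which vanishes at $0$. Therefore
$\|Y(0)\|_{L^1}\le C\delta$ and $\|Y_x\|_0^2\le CD$. We also have
$\varrho=r+z+O(|W|^2)$ and $\ka u=m-u_t+O(|W|^2)$. So $|W|\le C(|Y|+|u_t|)$ for
small $\eta_0$, and
\begin{equation}\label{WY}
\|W\|_s^2\le C\big(\|Y\|_0^2+D\big).
\end{equation}
The conservation laws \eqref{en}, \eqref{mom} and the identity $z_t=u_{tx}$ read
\begin{equation}\label{Ysys}
\begin{aligned}
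r_t+m_x&=\partial_xQ_1, & Q_1&=vu_x,\\
m_t+\sigma^2r_x-(1-\sigma^2)z_x&=\partial_xQ_2,\qquad &
Q_2&=\sigma^2(r+z)-(T^{11}-\bar p),\\
z_t-m_x+\ka z&=\partial_xQ_3, & Q_3&=\ka u-T^{01}.
\end{aligned}
\end{equation}
Each $Q_i$ is $O(|W|^2)$, so $\|Q_i\|_{L^1}\le C\|W\|_0^2$.

Let $J$ be convolution with $\ell^{-1}\theta(x/\ell)$, for a fixed
$\theta\in C_c^\infty(\R)$ of integral one. Then
\[
\|J\chi\|_0\le C\ell^{-1/2}\|\chi\|_{L^1},\quad
\|\partial_xJ\chi\|_0\le C\ell^{-3/2}\|\chi\|_{L^1},\quad
\|\chi-J\chi\|_0\le C\ell\|\chi_x\|_0 .
\]
Define $\Gamma\ge0$ by
$\Gamma^2=\sigma^2\|Jr\|_0^2+\|Jm\|_0^2+(1-\sigma^2)\|Jz\|_0^2$. Apply $J$ to
\eqref{Ysys} and pair the three equations with $\sigma^2Jr$, $Jm$ and
$(1-\sigma^2)Jz$. The terms with $x$-derivatives on the left cancel, and we get
\[
\tfrac12(\Gamma^2)'+\ka(1-\sigma^2)\|Jz\|_0^2\le C\,\Gamma\,\ell^{-3/2}\|W\|_0^2 .
\]
Consequently
\[
\|JY(t)\|_0\le C\,\Gamma(t)\le C\ell^{-1/2}\delta
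+C\ell^{-3/2}\int_0^t\|W\|_0^2\,dt' .
\]
Now insert $\|Y\|_0\le\|JY\|_0+C\ell D^{1/2}$ into \eqref{WY}.
\end{proof}

\subsection{Proof of Proposition~\ref{P:boot}}
Write $X=X(T)\le\eta_0\le1$. Then $\int_0^t\|W\|_0^2\,dt'\le2X^2(1+t)^{1/2}$, and
Lemma~\ref{L:nash} gives a constant $C_1\ge c_0$ such that
\[
E\le C_1\ell^2D+\frac{C}{\ell}\Big(\delta+\frac{(1+t)^{1/2}}{\ell}X^2\Big)^2
\qquad\text{for all }\ell\ge1 .
\]
Put $t_*=C_1/c_0$ and $\tau=t+t_*$, which is comparable to $1+t$. At time $t$
choose $\ell^2=\tau/t_*$. This gives
\[
E\le c_0\tau D+C\tau^{-1/2}(\delta+X^2)^2 .
\]
By Lemma~\ref{L:energy}, and since $\|W\|_s^6\le CX^4\tau^{-3/2}$,
\[
(\tau E)'\le E-c_0\tau D+C\tau\|W\|_s^6\le C\tau^{-1/2}(\delta+X^2)^2 .
\]
Integrating from $0$ to $t$ and using $E(0)\le C\delta^2$, we find
$\tau E\le C\tau^{1/2}(\delta+X^2)^2$. That is,
\[
(1+t)^{1/4}\|W(t)\|_s\le K(\delta+X^2)\qquad\text{for }0\le t\le T .
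\]
This proves Proposition~\ref{P:boot} and completes the proof of
Theorem~\ref{T:global}. \qed

\end{document}
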